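\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\dblq}{/\!/}
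\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Faces of the nef cone and $\sL_m$ level 1 divisors]{Faces of the nef cone of $\M_{0,n}$ and $\sL_m$ level 1 conformal blocks divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{moduli space, conformal blocks, nef cone, hyperplane arrangement}

\begin{abstract}
We determine the smallest face of the nef cone of $\M_{0,n}$ containing a given $\sL_m$ level 1 conformal blocks divisor, for all $m$, $n$ and all weights. Every integral class on this face is again a type A level 1 divisor, and the dimension of the face is given by a closed formula. In particular, the symmetric divisor $D^n_{1,j}$ of Arap, Gibney, Stankewicz and Swinarski is extremal in the full nef cone if and only if $\gcd(n,j)>1$. We classify, without repetition, all extremal rays of the nef cone spanned by type A level 1 divisors. There are $2^{n^2+o(n^2)}$ of them.
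\end{abstract}

\maketitle

\section{Introduction}

Vector bundles of conformal blocks on the moduli space $\M_{0,n}$ of stable pointed rational curves are globally generated \cite{Fakh}. Their first Chern classes therefore lie in the cone $\Nef(\M_{0,n})$ of nef divisors, and the position of such a class in the cone governs the geometry of the morphism it defines. For $\sL_m$ at level 1, the bundle with weights $(\omega_{c_1},\ldots,\omega_{c_n})$ has rank one if $m$ divides $\sum c_i$, and is zero otherwise. Here $\omega_1,\ldots,\omega_{m-1}$ are the fundamental weights and $\omega_0=0$. We denote the class of this line bundle by $D^m_{1,c}$ and call it a \emph{level 1 divisor}.

Arap, Gibney, Stankewicz and Swinarski studied the divisors $D^n_{1,j}$ given by $m=n$ and $c=(j,\ldots,j)$. They proved that for $2\le j\le\lfloor n/2\rfloor$ these span extremal rays of the cone of $S_n$-invariant nef divisors \cite[Theorem B]{AGSS}. That cone has dimension $\lfloor n/2\rfloor-1$. In this work we treat arbitrary $m$ and arbitrary weights, and we work in the full nef cone, which has dimension $2^{n-1}-\binom n2-1$.

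Our first result says that a level 1 divisor can be decomposed only into level 1 divisors. Recall that a divisor is \emph{F-nef} if it has nonnegative degree on all F-curves, the one-dimensional boundary strata.

\begin{letteredtheorem}\label{thmA}
Let $D\in\Pic(\M_{0,n})$ be F-nef, and suppose that $D\cdot F=0$ for every F-curve $F$ with $D^m_{1,c}\cdot F=0$. Then $D$ is a level 1 divisor, and hence is base point free. In particular, if a level 1 divisor is the sum of two integral nef divisors, then both summands are level 1 divisors.
\end{letteredtheorem}

The proof describes the smallest face of the nef cone containing $D^m_{1,c}$ in terms of an explicit polytope (Theorem \ref{face}), from which we read off its dimension. For $I\subseteq\{1,\ldots,n\}$, write $c_I=\sum_{i\in I}c_i$ and let $\one_I\in\R^n$ be the indicator vector of $I$.

\begin{letteredtheorem}\label{thmB}
Suppose that $0\le c_i<m$ for all $i$ and that $\sum c_i=sm$. Put
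\[
r=\dim\operatorname{span}\{\one_I : m\mid c_I\},\qquad z=\#\{J : |J|=n-s,\ c_J<m\}.
\]
Then the smallest face of $\Nef(\M_{0,n})$ containing $D^m_{1,c}$ is polyhedral of dimension $n+1-r-z$. Thus $D^m_{1,c}$ spans an extremal ray of $\Nef(\M_{0,n})$ if and only if $r+z=n$.
\end{letteredtheorem}

For symmetric weights we obtain the following statement. Taking $G=S_n$ recovers \cite[Theorem B]{AGSS}.

\begin{letteredtheorem}\label{thmC}
Let $2\le j\le\lfloor n/2\rfloor$.
\begin{enumerate}
\item If $\gcd(n,j)>1$, then $D^n_{1,j}$ spans an extremal ray of $\Nef(\M_{0,n})$.
\item If $\gcd(n,j)=1$, then $D^n_{1,j}$ lies in the relative interior of an $n$-dimensional face of $\Nef(\M_{0,n})$. For a subgroup $G\subseteq S_n$, it spans an extremal ray of the cone of $G$-invariant nef divisors if and only if $G$ is transitive.
\end{enumerate}
\end{letteredtheorem}

Giansiracusa and Gibney showed that the cone $\CB_n$ spanned by all level 1 divisors is finitely generated \cite[Theorem 1.1]{GG}. We find its minimal set of generators. Call a point $x\in(\R/\Z)^n$ with $\sum x_i=0$ a \emph{vertex} if the vectors $\one_I$ with $x_I=0$ span $\R^n$. Vertices have finite order, so they are of the form $c/m$.

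\begin{letteredtheorem}\label{thmD}
\mbox{}
\begin{enumerate}
\item Every extremal ray of $\CB_n$ is an extremal ray of $\Nef(\M_{0,n})$. The map $c/m\mapsto\R_{\ge0}D^m_{1,c}$ is a bijection from the set of nonzero vertices, taken up to sign, to the set of these rays.
\item The number of these rays is $2^{n^2+o(n^2)}$.
\item The least $M$ such that the divisors $D^m_{1,c}$ with $m\le M$ generate $\CB_n$ is $n^{(1/2+o(1))n}$.
\end{enumerate}
\end{letteredtheorem}

The method of \cite{AGSS} is to exhibit a family of contracted F-curves and to prove its independence by row reduction. We let the point $x=c/m$ move instead. The class $\frac1mD^m_{1,c}$ is a piecewise affine function of $x$, which breaks only along the walls $x_I\in\Z$. We show that the F-curves which become contracted when $x$ reaches a wall are all equivalent modulo those which were contracted already. This reduces to the case $n\le6$. It allows us to carry a description of the span of the contracted curves from one chamber to the next, starting from a chamber in which every curve is contracted.

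Several earlier results bear on ours. Giansiracusa \cite{Gian} and Giansiracusa and Gibney \cite{GG} identified level 1 divisors with pullbacks of polarizations on GIT quotients parametrizing points on rational normal curves. Fedorchuk \cite{Fed} obtained the same divisors from cyclic covers. The use of piecewise linearity in the weights comes from variation of GIT, and is due to Alexeev and Swinarski \cite{AS} for $s=2$ and to \cite{GG} in general. It shows that the divisors attached to vertices generate $\CB_n$, but not that they are extremal. In \cite{GG}, extremality in the symmetric cone is extended to symmetric weights for all $\sL_m$, by rescaling.

In the full nef cone, Alexeev and Swinarski checked by computer that the nontrivial divisors attached to vertices with $s=2$ are extremal for $n\le9$, and asked whether this holds for all $n$. Swinarski \cite{Swin} found further extremal conformal blocks divisors for $n=6$. For other contractions of $\M_{0,n}$, Choi \cite{Choi} characterized the line bundles on the target by their degrees on F-curves. Finally, Alexeev \cite{Alexeev} has recently announced that F-nef divisors on $\M_{0,n}$ need not be nef. Theorem \ref{thmA} shows that no such example lies on the faces considered here.

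\textit{Outline of the paper:} Section \ref{background} fixes notation and introduces the arrangement of walls. In Section \ref{tools} we study the F-curves attached to a single wall. In Section \ref{span} we determine the divisors that vanish on all F-curves contracted in a given chamber. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Section \ref{extremality}, where we also compute the Picard groups of the associated contractions. Part (1) of Theorem \ref{thmD} is proved in Section \ref{distinct}, and parts (2) and (3) in Section \ref{counting}.

\section{Background: F-curves, level 1 divisors, and chambers}\label{background}

We work over $\mathbb C$, with $n\ge4$ and $N=\{1,\ldots,n\}$. We write $\fr a=a-\lfloor a\rfloor$ for the fractional part of $a\in\R$.

\subsection{Curves and divisors on $\M_{0,n}$}
Let $\pi$ be a partition of $N$ into $l\ge4$ nonempty blocks. Attaching a fixed pointed tail for each block of size at least two gives a morphism $\iota_\pi:\M_{0,l}\to\M_{0,n}$. When $\pi=(I_1,I_2,I_3,I_4)$, the class of its image is the \emph{F-curve} $F_{I_1,I_2,I_3,I_4}$, and the $I_k$ are its \emph{legs}. In general, $\iota_\pi$ pushes the F-curves of $\M_{0,l}$ forward to the F-curves whose legs are unions of blocks of $\pi$.

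The group $\Pic=\Pic(\M_{0,n})$ is free of finite rank, and a class in $\Pic_\R=\Pic\otimes\R$ is determined by its degrees on F-curves \cite{Keel}.

\subsection{The arrangement}
For $s\in\Z$ let $E_s=\{x\in\R^n:x_N=s\}$. A \emph{wall} is a hyperplane $x_I=k$ in $E_s$, where $\emptyset\ne I\subsetneq N$ and $k\in\Z$. A wall determines the pair $\{I,I^c\}$. The walls divide $E_s$ into bounded, relatively open polytopes, called \emph{cells}. The open cells are \emph{chambers} and the zero-dimensional cells are \emph{vertices}. Modulo $\Z^n$, these are the vertices of the introduction. A \emph{facet} of a chamber is a cell of codimension one in its closure. Translations by $\Z^n$ and the map $x\mapsto-x$ identify the arrangements for different values of $s$.

The \emph{height} of a partition $\pi$ of $N$ at $x\in E_s$ is the integer
\[
h_x(\pi)=\sum_{B\in\pi}\fr{x_B}=s-\sum_{B\in\pi}\lfloor x_B\rfloor.
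\]
It depends only on the cell containing $x$. The height of an F-curve is that of its partition.

\subsection{Fakhruddin's intersection formula}
We define $D^m_{1,c}$ for all $c\in\Z^n$ with $m\mid c_N$ by reducing $c$ modulo $m$, and we put $D^1_{1,c}=0$. The following is all that we need about conformal blocks. The formula is written as in \cite{GG}.

\begin{proposition}[{\cite[Lemma 2.5, Proposition 5.2]{Fakh}}]\label{fakh}
The divisor $D^m_{1,c}$ is base point free. If $x=c/m$ and $F=F_{I_1,I_2,I_3,I_4}$, then $D^m_{1,c}\cdot F=m\,d_F(x)$, where
\[
d_F(x)=\begin{cases}\min_k\dist(x_{I_k},\Z)&\text{if }h_x(F)=2,\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

The next lemma is essentially contained in \cite{AS,GG}. We include a direct proof.

\begin{lemma}\label{affine}
For each $x\in E_s$ there is a unique class $D(x)\in\Pic_\R$ with $D(x)\cdot F=d_F(x)$ for all F-curves $F$. It is nef, it depends only on $x$ modulo $\Z^n$, and $D(-x)=D(x)$. The map $x\mapsto D(x)$ is affine on the closure of each chamber.
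\end{lemma}

\begin{proof}
The function $d_F$ is continuous, since $h_x(F)$ is locally constant where no $x_{I_k}$ is an integer, and $0\le d_F(x)\le\dist(x_{I_k},\Z)$ everywhere. So $D(x)$ exists and is nef, as a limit of classes $\frac1mD^m_{1,c}$. Periodicity is clear. We have $d_F(-x)=d_F(x)$ because $h_{-x}(F)=4-h_x(F)$ when no $x_{I_k}$ is an integer.

Consider a chamber on which $h_x(F)=2$. The functions $a_k=\fr{x_{I_k}}$ and $b_k=a_1+a_k-1$ are affine there, and $b_2,b_3,b_4$ do not change sign. The eight numbers $a_k$, $1-a_k$ are the eight numbers $\frac12(1\pm b_2\pm b_3\pm b_4)$. Hence $d_F=\frac12(1-|b_2|-|b_3|-|b_4|)$ is affine on the chamber.
\end{proof}

It is convenient to homogenize. Put
\[
V=\{(y,t)\in\R^n\times\R:y_N=st\},\qquad\Lambda=V\cap\Z^{n+1},\qquad\hat x=(x,1).
\]
For a cell $\gamma$, let $C_\gamma\subset V$ be the cone generated by the $\hat x$ with $x\in\overline\gamma$, and let $V_\gamma$ be its linear span. For each chamber $\sigma$, Lemma \ref{affine} gives a linear map
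\[
L_\sigma:V\to\Pic_\R,\qquad L_\sigma(\hat x)=D(x)\quad\text{for }x\in\overline\sigma.
\]
A nonzero point $(c,m)\in C_\sigma\cap\Lambda$ has $m\ge1$ and $L_\sigma(c,m)=D^m_{1,c}$. These points generate $\Lambda$, so $L_\sigma(\Lambda)\subseteq\Pic$.

Let $Z(x)$ be the set of F-curves with $d_F(x)=0$. We say that these are \emph{contracted} at $x$. This set depends only on the cell $\gamma$ containing $x$, and we also denote it by $Z(\gamma)$. Put
\[
W(\gamma)=\{D\in\Pic_\R:D\cdot F=0\text{ for all }F\in Z(\gamma)\}.
\]
If $\gamma\subset\overline\sigma$, then by continuity $Z(\sigma)\subseteq Z(\gamma)$, so that $L_\sigma(V_\gamma)\subseteq W(\gamma)\subseteq W(\sigma)$.

\section{Tools for crossing a wall}\label{tools}

In this section $\sigma$ is a chamber, $\tau$ is one of its facets, and $\xi$ is a point of $\tau$. There is a unique pair $(I,k)$ such that $x_I=k$ on $\tau$ and $x_I>k$ on $\sigma$. The linear form
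\[
\nu_\tau(y,t)=y_I-kt
\]
maps $\Lambda$ onto $\Z$. As $\tau$ varies, the inequalities $\nu_\tau\ge0$ cut out $C_\sigma$. Note that the symmetry $x\mapsto-x$ replaces $I$ by $I^c$.

\begin{definition}
The \emph{wall curves} of $(\sigma,\tau)$ are the F-curves in $Z(\tau)\smallsetminus Z(\sigma)$. The facet $\tau$ of $\sigma$ is \emph{simple} if each $D\in W(\sigma)$ has the same degree on all wall curves. It is \emph{hidden} if there are no wall curves.
\end{definition}

\subsection{The wall curves}

\begin{lemma}\label{wallcurves}
The wall curves of $(\sigma,\tau)$ are the following:
\begin{enumerate}
\item[(a)] $F_{I,A,B,C}$, where $A\sqcup B\sqcup C=I^c$ and $\fr{\xi_A}+\fr{\xi_B}+\fr{\xi_C}=2$;
\item[(b)] $F_{I^c,A,B,C}$, where $A\sqcup B\sqcup C=I$ and $\fr{\xi_A}+\fr{\xi_B}+\fr{\xi_C}=1$.
\end{enumerate}
Every wall curve $F$ satisfies $L_\sigma(u)\cdot F=\nu_\tau(u)$ for all $u\in V$.
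\end{lemma}

\begin{proof}
The point $\xi$ lies on only one wall. So as $x\in\sigma$ tends to $\xi$, we have $\fr{x_I}\to0$, $\fr{x_{I^c}}\to1$, and $\fr{x_J}\to\fr{\xi_J}\in(0,1)$ for every other nonempty proper subset $J$. An F-curve with neither $I$ nor $I^c$ as a leg thus has the same height at $x$ and $\xi$, and is contracted at both points or at neither. An F-curve with $I$ or $I^c$ as a leg lies in $Z(\tau)$, and it lies outside $Z(\sigma)$ exactly when its height on $\sigma$ is $2$. Passing to the limit gives (a) and (b).

For a wall curve $F$ and $x\in\sigma$ near $\xi$ we have $d_F(x)=\fr{x_I}=\nu_\tau(\hat x)$, and such points $\hat x$ span $V$.
\end{proof}

The symmetry $x\mapsto-x$ exchanges the two types, so it is enough to study type (a). Suppose $|I^c|\ge3$, and let $T$ be a trivalent tree with leaf set $I^c$. Each internal node $v$ of $T$ divides the leaves into three sets $A,B,C$, and so defines an F-curve $F_v=F_{I,A,B,C}$. We call $v$ \emph{active} if $F_v$ is a wall curve. If $v$ is not active, then $F_v\in Z(\sigma)$.

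\begin{lemma}\label{trees}
Let $D\in W(\sigma)$.
\begin{enumerate}
\item Every tree $T$ has exactly $p=\sum_{j\in I^c}\fr{\xi_j}-1$ active nodes.
\item The sum of $D\cdot F_v$ over the active nodes of $T$ does not depend on $T$.
\item If $v$ and $v'$ are adjacent active nodes, then $D\cdot F_v=D\cdot F_{v'}$.
\item If $D\cdot F_v=D\cdot F_{v'}$ whenever $v$ and $v'$ are active nodes of the same tree, then $D$ has the same degree on all wall curves of type \textup{(a)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Add up $\fr{\xi_A}+\fr{\xi_B}+\fr{\xi_C}$ over the $|I^c|-2$ internal nodes. An active node contributes $2$ and any other node contributes $1$. On the other hand, the leaf $j$ contributes $\fr{\xi_j}$, and each of the $|I^c|-3$ internal edges contributes $1$. Comparing the two counts gives the formula.

(2) Consider the universal curve $\M_{0,I^c\cup\{*\}}\to\M_{0,I^c}$, and map its total space to $\M_{0,n}$ by attaching the points of $I$ at $*$. The fiber over the point with dual graph $T$ pushes forward to $\sum_vF_v$, summed over all internal nodes. All fibers are numerically equivalent, and $D\cdot F_v=0$ unless $v$ is active.

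(3) Write $F_v=F_{I,A,B,A'\cup B'}$ and $F_{v'}=F_{I,A\cup B,A',B'}$. Since both nodes are active and $\fr{\xi_{A\cup B}}+\fr{\xi_{A'\cup B'}}=1$, we have $\fr{\xi_A}+\fr{\xi_B}+\fr{\xi_{A'}}+\fr{\xi_{B'}}=3$. On the surface $\M_{0,5}$ the boundary curves satisfy
\[
\delta_{45}+\delta_{12}+\delta_{13}=\psi_1=\delta_{23}+\delta_{14}+\delta_{15}.
\]
Pushing this forward by $\iota_{(I,A,B,A',B')}$ gives
\[
F_v+F_{I\cup A,B,A',B'}+F_{I\cup B,A,A',B'}=F_{v'}+F_{I\cup A',A,B,B'}+F_{I\cup B',A,B,A'}.
\]
The four curves other than $F_v$ and $F_{v'}$ have height $3$ on $\sigma$, so they lie in $Z(\sigma)$.

(4) Every wall curve of type (a) is $F_v$ for some tree. By (1) and the hypothesis, its degree is $1/p$ times the sum in (2).
\end{proof}

\subsection{Hidden facets}
We show next that a chamber is a pyramid over each of its hidden facets.

\begin{lemma}\label{apex}
If $\tau$ is hidden, then there is an integral point $e\in\overline\sigma$ such that $\nu_\tau(\hat e)=1$ and $\nu_{\tau'}(\hat e)=0$ for all other facets $\tau'$ of $\sigma$. Moreover $L_\sigma(\hat e)=0$.
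\end{lemma}

We call $e$ the \emph{apex} of $\tau$.

\begin{proof}
The integer $\sum_{j\in I^c}\fr{x_j}-\fr{x_{I^c}}$ is constant on $\sigma$, and we claim that it is zero. This is clear if $|I^c|=1$. Otherwise, letting $x$ tend to $\xi$ shows that it equals $\sum_{j\in I^c}\fr{\xi_j}-1$. This vanishes for $|I^c|=2$, and it vanishes for $|I^c|\ge3$ by Lemma \ref{trees}(1), as there are no active nodes. By symmetry we also have $\sum_{i\in I}\fr{-x_i}=\fr{-x_I}=\fr{x_{I^c}}$.

For $x\in\sigma$, put $e_i=\lceil x_i\rceil$ for $i\in I$ and $e_j=\lfloor x_j\rfloor$ for $j\in I^c$. The two identities above give $e\in E_s$ and $e_I=k+1$, so $\nu_\tau(\hat e)=1$. The chamber $\sigma$ is contained in the open polytope
\[
P=\{y\in E_s: y_i<e_i\text{ for }i\in I,\ \ y_j>e_j\text{ for }j\in I^c,\ \ y_I>k\}.
\]
For $y\in P$ and any $J\subseteq N$ we have $|y_J-e_J|\le e_I-y_I<1$. Thus every wall that meets $P$ contains $e$. So does every wall bounding $P$, apart from $y_I=k$. It follows that $\nu_{\tau'}(\hat e)=0$ for $\tau'\ne\tau$. In particular $e\in\overline\sigma$, and so $L_\sigma(\hat e)=D(e)=0$.
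\end{proof}

\section{Divisors that vanish on the contracted F-curves}\label{span}

The following theorem is the main step of the paper.

\begin{theorem}\label{chamber}
For every chamber $\sigma$ we have $W(\sigma)\cap\Pic=L_\sigma(\Lambda)$, and hence $W(\sigma)=L_\sigma(V)$.
\end{theorem}

The second equality follows from the first because $W(\sigma)$ is a rational subspace. Call a chamber \emph{good} if the theorem holds for it. Goodness is preserved by integral translations and by $x\mapsto-x$. The open simplex $\{x\in E_1:x_i>0\}$ is a chamber on which every F-curve has height $1$. It has $W=0$, so it is good.

\begin{proposition}\label{crossing}
Let $\sigma$ and $\sigma'$ be distinct chambers with a common facet $\tau$. If $\sigma'$ is good and $\tau$ is a simple facet of $\sigma$, then $\sigma$ is good.
\end{proposition}

\begin{proof}
Let $D\in W(\sigma)\cap\Pic$. Choose $v\in\Lambda$ such that $\nu_\tau(v)$ is the common degree of $D$ on the wall curves of $(\sigma,\tau)$, taking $v=0$ if there are none. By Lemma \ref{wallcurves}, the class $D'=D-L_\sigma(v)$ lies in $W(\tau)\subseteq W(\sigma')$. Hence $D'=L_{\sigma'}(u)$ for some $u\in\Lambda$.

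Let $\nu'=-\nu_\tau$ be the linear form attached to $(\sigma',\tau)$. If $(\sigma',\tau)$ has a wall curve $F$, then $\nu'(u)=D'\cdot F=0$. If not, let $e$ be the apex of $\tau$ in $\sigma'$ and replace $u$ by $u-\nu'(u)\hat e$, which does not change $L_{\sigma'}(u)$. In both cases we now have $u\in V_\tau$. The maps $L_\sigma$ and $L_{\sigma'}$ agree on $V_\tau$, so $D=L_\sigma(v+u)$.
\end{proof}

A general line segment in $E_s$ crosses the walls one at a time, and $E_s$ contains a translate of the open simplex. So Theorem \ref{chamber} holds for a given $n$ as soon as all facets of all chambers are simple. We consider three cases.

\subsection{If $n\le5$}
By symmetry we may assume $|I|\le2$, so that all wall curves have type (a). A tree with at most four leaves has at most two internal nodes, and they are adjacent. By Lemma \ref{trees}(3) and (4), every facet is simple.

\subsection{If $n=6$}
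Here we choose the walls that we cross. Every chamber is a translate of one in a hypersimplex $\Delta_s=E_s\cap(0,1)^6$, where $1\le s\le5$. Let $\sigma\subseteq\Delta_s$, and consider a facet of $\sigma$.
\begin{itemize}
\item If $|I|=2$ or $4$, the facet is simple by the argument just given.
\item If $|I|=1$, each tree has three internal nodes, of which $s-1$ are active. Unless $s=3$, this means none, one, or all of them, and the facet is simple by Lemma \ref{trees}(3) and (4). The case $|I|=5$ is symmetric, with $6-s$ in place of $s$.
\item If $|I|=3$, there is at most one wall curve of each type. Both types can occur only if $s=2+1=3$.
\end{itemize}
So all facets are simple when $s\ne3$. The chambers adjacent to the simplex $\Delta_1$ are translates of chambers in $\Delta_2$, and $\Delta_2$ is convex. By Proposition \ref{crossing}, all chambers in $\Delta_2$ are good. By symmetry, so are those in $\Delta_4$ and $\Delta_5$.

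We enter $\Delta_3$ at the point $\xi=(0,\frac35,\frac35,\frac35,\frac35,\frac35)$, which lies only on the wall $x_1=0$. Let $\sigma_0\subset\Delta_3$ be the adjacent chamber on which $x_1>0$. The chamber on the other side is a translate of one in $\Delta_4$, so it is good. The wall curves of $\sigma_0$ at this facet are the ten curves $F_{ij}$ having $\{1\},\{i\},\{j\}$ as legs, where $2\le i<j\le6$. Let $D\in W(\sigma_0)$. By Lemma \ref{trees}(2), the sum $D\cdot F_{ij}+D\cdot F_{kl}$ is the same for all disjoint pairs $\{i,j\}$ and $\{k,l\}$. Two overlapping pairs in $\{2,\ldots,6\}$ are both disjoint from some third pair, so they give the same degree. Hence all ten degrees are equal, the facet is simple, and $\sigma_0$ is good.

Now join $\sigma_0$ to any other chamber of $\Delta_3$ by a general segment. Suppose the segment enters a chamber $\sigma$ at a point $\xi$ of a facet $\tau$. Then $2\le|I|\le4$, and $x_I$ increases along the segment. If $|I|\ne3$, we know that $\tau$ is simple. If $|I|=3$, then $1<x_I<2$ on $\sigma_0$, so $\xi_I=2$ and $\xi_{I^c}=1$. By Lemma \ref{wallcurves} there are no wall curves, and again $\tau$ is simple. By Proposition \ref{crossing}, all chambers of $\Delta_3$ are good.

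\subsection{If $n\ge7$}
Let $\tau$ be a facet of $\sigma$ and let $D\in W(\sigma)$. We claim that $D\cdot F=D\cdot F'$ for any two wall curves whose partitions have a common refinement $\pi$ with $l\le6$ blocks.

The map $x\mapsto x^\pi=(x_B)_{B\in\pi}$ sends $\sigma$ onto an open subset of a chamber $\sigma^\pi$ of the arrangement for $l$ points. Comparing degrees on F-curves gives $\iota_\pi^*D(x)=D(x^\pi)$ and $\iota_\pi^*D\in W(\sigma^\pi)$. Since $\sigma^\pi$ is good, $\iota_\pi^*D$ is a linear combination of classes $\iota_\pi^*D(x)$ with $x\in\sigma$. Both $F$ and $F'$ are pushed forward by $\iota_\pi$, and each $D(x)$ has degree $\nu_\tau(\hat x)$ on both. This proves the claim.

The claim applies to two active nodes $v,v'$ of one tree. The blocks of $\pi$ are $I$, the two branches at $v$ leading away from $v'$, the two branches at $v'$ leading away from $v$, and the set of remaining leaves, if there are any. By Lemma \ref{trees}(4), $D$ has the same degree on all wall curves of type (a). By symmetry, the same holds for type (b). Finally, the claim applies to a curve of type (a) and a curve of type (b), since together they divide each of $I^c$ and $I$ into three blocks. So $\tau$ is simple, and the proof of Theorem \ref{chamber} is complete. \qed

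\section{Extremality of the divisors $D^m_{1,c}$}\label{extremality}

\subsection{The face containing a level 1 divisor}
Fix a chamber $\sigma$. Let $\nu_1,\ldots,\nu_q$ be the linear forms of its hidden facets, and let $e^1,\ldots,e^q$ be the corresponding apexes. Define
\[
\rho:V\to V,\qquad\rho(u)=u-\sum_{a=1}^q\nu_a(u)\,\hat e^a.
\]
Then $\rho(\Lambda)\subseteq\Lambda$ and $L_\sigma\circ\rho=L_\sigma$. By Lemmas \ref{wallcurves} and \ref{apex}, every facet $\tau$ of $\sigma$ satisfies
\begin{equation}\label{rho}
\nu_\tau(\rho(u))=\begin{cases}0&\text{if $\tau$ is hidden,}\\ L_\sigma(u)\cdot F&\text{if $F$ is a wall curve of $(\sigma,\tau)$.}\end{cases}
\end{equation}

\begin{lemma}\label{kernel}
Let $\gamma\subset\overline\sigma$ be a cell. The vectors $\hat e$, where $e$ runs over the integral points of $\overline\gamma$, form a basis of $V_\gamma\cap\ker L_\sigma$. These integral points are the apexes $e^a$ for which $\nu_a$ does not vanish on $V_\gamma$.
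\end{lemma}

\begin{proof}
If $L_\sigma(u)=0$, then by \eqref{rho} all the forms $\nu_\tau$ vanish at $\rho(u)$. The cone $C_\sigma$ contains no line, so $\rho(u)=0$. Since $\nu_a(\hat e^b)=\delta_{ab}$, the $\hat e^a$ form a basis of $\ker L_\sigma$.

An integral point $e\in\overline\sigma$ has $D(e)=0$, so $\hat e=\sum_a\nu_a(\hat e)\hat e^a$. The coefficients are nonnegative integers, and the last coordinate shows that their sum is $1$. So $e$ is an apex.

Finally, $V_\gamma$ is cut out by the forms $\nu_\tau$ that vanish on it, and $C_\gamma=C_\sigma\cap V_\gamma$. Hence $\sum\lambda_a\hat e^a$ lies in $V_\gamma$ if and only if $\lambda_a=0$ whenever $\nu_a$ vanishes on $V_\gamma$. Both assertions follow.
\end{proof}

For a point $x\in E_s$ with cell $\gamma$, let $r(x)$ be the dimension of the span of the $\one_I$ with $x_I\in\Z$, and let $z(x)$ be the number of integral points in $\overline\gamma$. Note that $\dim\gamma=n-r(x)$.

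\begin{lemma}\label{zformula}
An integral point $e\in E_s$ lies in $\overline\gamma$ if and only if $\sum_i|x_i-e_i|<2$. If $x\in[0,1)^n$, then $z(x)=\#\{J:|J|=n-s,\ x_J<1\}$.
\end{lemma}

\begin{proof}
The polytope $\overline\gamma$ is defined by the inequalities $\lfloor x_I\rfloor\le y_I\le\lceil x_I\rceil$. So it contains $e$ if and only if $|x_I-e_I|<1$ for all $I$. As $x-e$ has coordinate sum zero, $\max_I|x_I-e_I|=\frac12\sum_i|x_i-e_i|$. If $x\in[0,1)^n$, such a point $e$ must be of the form $\one_{J^c}$ with $|J|=n-s$, and for points of this form $\sum_i|x_i-e_i|=2x_J$.
\end{proof}

\begin{theorem}\label{face}
Let $x\in E_s$ lie in the cell $\gamma$, and let $\sigma$ be a chamber with $\gamma\subset\overline\sigma$.
\begin{enumerate}
\item $W(\gamma)\cap\Pic=L_\sigma(V_\gamma\cap\Lambda)$.
\item The set of F-nef classes in $W(\gamma)$ is $L_\sigma(C_\gamma)$, and the set of integral ones is $L_\sigma(C_\gamma\cap\Lambda)$.
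\item The smallest face of $\Nef(\M_{0,n})$ containing $D(x)$ is $L_\sigma(C_\gamma)$. It is generated by the classes $D(v)$, where $v$ is a vertex of $\overline\gamma$, and it has dimension $n+1-r(x)-z(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D\in W(\gamma)\subseteq W(\sigma)$. By Theorem \ref{chamber} we can write $D=L_\sigma(u)=L_\sigma(\rho(u))$, with $u\in\Lambda$ if $D$ is integral. If $\tau$ is a facet with $\gamma\subset\overline\tau$, then its wall curves lie in $Z(\gamma)$, so $\nu_\tau(\rho(u))=0$ by \eqref{rho}. Thus $\rho(u)\in V_\gamma$. If $D$ is F-nef, then \eqref{rho} also gives $\nu_\tau(\rho(u))\ge0$ for every facet $\tau$, so $\rho(u)\in C_\gamma$. The reverse inclusions in (1) and (2) were noted in Section \ref{background}.

All classes in $L_\sigma(C_\gamma)$ are nef, so (2) gives $L_\sigma(C_\gamma)=\Nef(\M_{0,n})\cap W(\gamma)$. This is a face of the nef cone. It contains $D(x)$ in its relative interior, because $\hat x$ lies in the relative interior of $C_\gamma$. By Lemma \ref{kernel} its dimension is $\dim V_\gamma-z(x)=n+1-r(x)-z(x)$.
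\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Take $x=c/m$. Every class in $L_\sigma(C_\gamma\cap\Lambda)$ is a level 1 divisor, so Theorem \ref{face}(2) gives the first assertion of Theorem \ref{thmA}. If $D^m_{1,c}$ is a sum of two nef divisors, both have degree zero on the curves in $Z(x)$, which gives the second. Theorem \ref{thmB} follows from Theorem \ref{face}(3) and Lemma \ref{zformula}.
\end{proof}

\subsection{Symmetric weights}

\begin{proof}[Proof of Theorem \ref{thmC}]
Here $m=n$ and $s=j$. Since $j(n-j)\ge n$, we have $z=0$. Put $d=\gcd(n,j)$. Then $n$ divides $c_I$ if and only if $n/d$ divides $|I|$. If $d>1$, the indicator vectors of the subsets of size $n/d$ span $\R^n$. So $r=n$, and (1) follows from Theorem \ref{thmB}.

If $d=1$, then $r=1$ and the face has dimension $n$. The point $(j/n,\ldots,j/n)$ lies in an $S_n$-invariant chamber $\sigma$, and $L_\sigma$ is an equivariant isomorphism from $V$ onto the span of the face. The projection $(y,t)\mapsto y$ identifies $V$ with the permutation representation $\R^n$. The $G$-invariant classes on the face form a face of the $G$-invariant nef cone, with $D^n_{1,j}$ in its relative interior. Its dimension is $\dim V^G$, which is the number of orbits of $G$ on $N$.
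\end{proof}

\subsection{The associated contractions}
Let $f:\M_{0,n}\to Y$ be the morphism with connected fibers onto a normal projective variety defined by $D^m_{1,c}$. When this divisor is nonzero, $Y$ is the normalization of a GIT quotient parametrizing points on rational normal curves of degree $s-1$ and their degenerations \cite[Theorem 1.2]{GG}. For $s=2$ the quotient is $(\Pro^1)^n\dblq\SL_2$, whose rational Picard group is described in \cite{MY}.

\begin{corollary}\label{picard}
In the notation of Theorem \ref{thmB}, the group $\Pic(Y)$ is free of rank $n+1-r-z$. A line bundle on $\M_{0,n}$ is pulled back from $Y$ if and only if it has degree zero on the F-curves contracted by $f$. Every nef line bundle on $Y$ is globally generated.
\end{corollary}

\begin{proof}
Let $\gamma$ be the cell of $c/m$. Since $f_*\mathcal O=\mathcal O_Y$, the map $f^*$ is injective and preserves global sections. Its image lies in $W(\gamma)\cap\Pic$. If $u\in C_\gamma\cap\Lambda$, then $k(c,m)-u\in C_\gamma$ for $k\gg0$. So the base point free divisor $L_\sigma(u)$ has degree zero on every curve contracted by $f$. Its morphism therefore factors through $f$, and $L_\sigma(u)\in f^*\Pic(Y)$. Such points $u$ generate $V_\gamma\cap\Lambda$, so $f^*\Pic(Y)=W(\gamma)\cap\Pic$ by Theorem \ref{face}(1). This proves the first two assertions. The last follows from Theorem \ref{thmA}.
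\end{proof}

\section{When two level 1 divisors span the same ray}\label{distinct}

\subsection{Reduced weights}
We say that $x\in E_s$ is \emph{reduced} if $z(x)=0$. In this case $L_\sigma$ is injective on $V_\gamma$ by Lemma \ref{kernel}, and in particular $D(x)\ne0$. Every nonintegral vertex is reduced.

\begin{lemma}\label{reduce}
Every nonzero divisor $D^m_{1,c}$ equals a divisor $D^{m'}_{1,c'}$ with $m'\le m$ and $c'/m'$ reduced.
\end{lemma}

\begin{proof}
Choose a chamber $\sigma$ with $c/m\in\overline\sigma$, and put $(c',m')=\rho(c,m)$. Then $m'\le m$. By \eqref{rho}, $(c',m')$ is a point of $C_\sigma\cap\Lambda$ at which all the $\nu_a$ vanish. It is nonzero because $L_\sigma(c',m')=D^m_{1,c}$. By Lemma \ref{kernel}, $c'/m'$ is reduced.
\end{proof}

The main result of this section is that the reduced point is unique up to the evident symmetries.

\begin{theorem}\label{unique}
If $x$ and $y$ are reduced and $D(x)$ is proportional to $D(y)$, then $y\equiv\pm x$ modulo $\Z^n$.
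\end{theorem}

\subsection{Recovering the walls through a reduced point}

\begin{lemma}\label{threeblocks}
Let $y_0,\ldots,y_l\in(0,1)$, and suppose that $a=\sum y_i$ and $b=\sum(1-y_i)$ are integers, both at least $2$. Then there is a partition $\{1,\ldots,l\}=A\sqcup B\sqcup C$ with $y_A,y_B,y_C\notin\Z$ and $y_0+\fr{y_A}+\fr{y_B}+\fr{y_C}=2$.
\end{lemma}

\begin{proof}
We use induction on $a+b=l+1$. If $a=b=2$, take singletons. Otherwise, after replacing each $y_i$ by $1-y_i$ if necessary, we have $b\ge3$. If $a=2$, then $l\ge4$, so two of $y_1,\ldots,y_l$ have sum less than $1$. Replacing them by their sum preserves $a$ and lowers $b$ by one. If $a\ge3$, replace $y_1$ and $y_2$ by $\fr{y_1+y_2}$. When this number is zero, set the two indices aside instead, and add them to $A$ at the end. Each of $a$ and $b$ drops by at most one, so the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{nullsets}
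Let $x$ be reduced and let $\emptyset\ne I\subsetneq N$. Then $x_I\in\Z$ if and only if $Z(x)$ contains every F-curve having $I$ or $I^c$ as a leg.
\end{lemma}

\begin{proof}
If $x_I\in\Z$, all these curves are contracted. Suppose conversely that they are all contracted but $x_I\notin\Z$. Let $y_0=\fr{x_{I^c}}$, and let $y_1,\ldots,y_l$ be the nonzero numbers among the $\fr{x_i}$ with $i\in I$. A partition as in Lemma \ref{threeblocks} would give an uncontracted F-curve with leg $I^c$, the integral coordinates in $I$ being added to $A$. So $a=1$ or $b=1$. That is, $\sum_{i\in I}\fr{x_i}<1$ or $\sum_{i\in I}\fr{-x_i}<1$. The same holds for $I^c$.

Hence there is an $e\in\Z^n$ such that $x-e$ is either nonnegative or nonpositive on each of $I$ and $I^c$, and such that $\alpha=x_I-e_I$ and $\beta=x_{I^c}-e_{I^c}$ lie in $(-1,1)$. The sum $\alpha+\beta$ is an integer. If it is $0$, then $e\in E_s$ and $\sum|x_i-e_i|=2|\alpha|<2$. If it is $\pm1$, then $\pm(x-e)$ has nonnegative coordinates with sum $1$. Choosing $j$ with $x_j\ne e_j$, we find that $e'=e\pm\one_{\{j\}}$ lies in $E_s$ and $\sum|x_i-e'_i|<2$. In both cases Lemma \ref{zformula} shows that $x$ is not reduced, a contradiction.
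\end{proof}

\subsection{Recovering the cell}

\begin{proposition}\label{samecell}
Let $x$ and $y$ be reduced points with $Z(x)=Z(y)$. Then an integral translate of $y$ or of $-y$ lies in the cell of $x$.
\end{proposition}

\begin{proof}
By Lemma \ref{nullsets}, $x_I\in\Z$ if and only if $y_I\in\Z$. Call such sets $I$ \emph{null}. Deleting the integral coordinates affects neither the hypotheses nor the conclusion, and at least four coordinates remain because $D(x)\ne0$. So we may assume that $x,y\in(0,1)^n$.

A \emph{triple} will mean a partition of $N$ into three blocks that are not null. Its height is $1$ or $2$. Give a triple the sign $+$ if its heights at $x$ and $y$ agree, and the sign $-$ otherwise. It is enough to show that all triples have the same sign. Indeed, replacing $y$ by $\one_N-y$ reverses all signs, so we may then assume that they are all $+$. For disjoint sets $A$ and $B$ we have
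\[
\fr{x_A}+\fr{x_B}-\fr{x_{A\cup B}}=\begin{cases}
0&\text{if $A$ or $B$ is null,}\\
1&\text{if only $A\cup B$ is null,}\\
h_x(A,B,(A\cup B)^c)-1&\text{otherwise.}
\end{cases}
\]
This number, which equals $\lfloor x_{A\cup B}\rfloor-\lfloor x_A\rfloor-\lfloor x_B\rfloor$, is then the same for $x$ and $y$. By induction on $|I|$ we get $\lfloor x_I\rfloor=\lfloor y_I\rfloor$ for all $I\subseteq N$, so $x$ and $y$ lie in one cell.

If all $x_i$ equal $\frac12$, there are no triples and we are done. Otherwise fix $p$ with $x_p\ne\frac12$. Then $n\ge5$. For if $n=4$, then $D(x)\ne0$ forces $s=2$, and Lemma \ref{zformula} gives $x_i+x_j\ge1$ for all $i\ne j$, so that all $x_i$ equal $\frac12$.

\smallskip
\textit{Step 1. If $A$ is not null and $|A|\ge2$, then $A$ splits into two sets that are not null, unless $x_i=\frac12$ for all $i\in A$.}
Suppose that $A$ does not split. Then $A\smallsetminus\{i\}$ is null for each $i\in A$, so $x_i=\fr{x_A}$. For distinct $i,j\in A$, the set $A\smallsetminus\{i,j\}$ has sum congruent to $-x_j$ and is not null. Hence $\{i,j\}$ is null, and $x_i=x_j=\frac12$.

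\smallskip
\textit{Step 2. If $\pi$ has five blocks, none of them null, then all triples coarsening $\pi$ have the same sign.}
Let $x',y'\in(0,1)^5$ be the fractional parts of the block sums. Replacing $x'$ by $(1-x'_i)$ reverses all the signs in question and preserves null sets and contracted curves, and likewise for $y'$. So we may assume that each of $x'$ and $y'$ has coordinate sum $1$ or $2$. If the sum of $x'$ is $1$, then every F-curve coarsening $\pi$ is contracted at $x$. If it is $2$, then the curve obtained by merging blocks $i$ and $j$ is uncontracted exactly when $x'_i+x'_j<1$, and this holds for the two smallest coordinates. Hence $x'$ and $y'$ have the same sum. If it is $1$, all heights are $1$. If it is $2$, then $x'_i+x'_j-1$ and $y'_i+y'_j-1$ are negative together and vanish together. So $x'$ and $y'$ lie in the same cell, and again all heights agree.

\smallskip
\textit{Step 3. Two triples with a common refinement $\pi$ of at most five blocks have the same sign.}
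The sign of a triple depends only on its block sums modulo $\Z$. So we may move a null set from one block of $\pi$ to another, changing both triples accordingly. In particular we may assume that no block of $\pi$ is null. If there are three blocks, the triples coincide. If there are five, Step 2 applies. If there are four and one of them splits, Step 2 applies again. Suppose that there are four and none splits. By Step 1 the block containing $p$ is $\{p\}$. Since $n\ge5$, another block has more than one element. All its coordinates equal $\frac12$, so it has at least three elements. Move two of them to the block $\{p\}$, which then splits by Step 1.

\smallskip
\textit{Step 4. All triples have the same sign.}
Let $(A,B,C)$ be a triple with $p\in A$ and $|A|\ge2$. By Step 1 we can split $A=A_1\sqcup A_2$ with $p\in A_1$. By Step 3 the triple $(A_1,A_2,B\cup C)$ has the same sign as $(A,B,C)$. Repeating this, we reach a triple having $\{p\}$ as a block. Any two such triples have a common refinement with at most five blocks, so they have the same sign.
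\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
We have $D(y)=\lambda D(x)$ with $\lambda>0$, so $Z(x)=Z(y)$. By Proposition \ref{samecell} we may assume that $x$ and $y$ lie in the same cell $\gamma$. Since $L_\sigma$ is injective on $V_\gamma$, we get $\hat y=\lambda\hat x$. Hence $\lambda=1$ and $y=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
There are finitely many vertices modulo $\Z^n$, and they are rational. By Lemma \ref{affine}, the classes $D(v)$ of the nonintegral vertices generate $\CB_n$. Such a vertex has $r(v)=n$ and $z(v)=0$, so $D(v)$ spans an extremal ray of $\Nef(\M_{0,n})$ by Theorem \ref{face}. These rays are therefore exactly the extremal rays of $\CB_n$. By Theorem \ref{unique}, two vertices give the same ray only if they agree up to sign modulo $\Z^n$.
\end{proof}

\begin{example}
Let $n=m=6$. For $c=(1,1,3,3,5,5)$ we have $(r,z)=(4,2)$, and for $c=(1,1,3,4,4,5)$ we have $(r,z)=(5,1)$. Both divisors are extremal by Theorem \ref{thmB}, although neither point $c/6$ is a vertex. The reduction of Lemma \ref{reduce} gives
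\[
D^6_{1,(1,1,3,3,5,5)}=D^4_{1,(1,1,2,2,3,3)},\qquad D^6_{1,(1,1,3,4,4,5)}=D^5_{1,(1,1,3,3,3,4)}.
\]
By Theorem \ref{unique}, the $S_6$-orbits of these rays have $90/2=45$ and $60$ elements. These are also the orbit sizes that Swinarski found by computer for the $\sL_6$ divisors with level and weights doubled \cite[Section 2, orbits 10 and 12]{Swin}.
\end{example}

\section{Counting the extremal rays}\label{counting}

Let $R(n)$ be the number of extremal rays of $\CB_n$, and let $M(n)$ be the least $M$ such that the $D^m_{1,c}$ with $m\le M$ generate $\CB_n$. If $D^m_{1,c}$ spans the ray of a vertex $v$, then Lemma \ref{reduce} and Theorem \ref{unique} show that $m$ is at least the order of $v$ in $(\R/\Z)^n$. So $M(n)$ is the largest order of a vertex.

We use two results on $k\times k$ matrices with entries in $\{0,1\}$.
\begin{itemize}
\item A uniformly random such matrix is singular with probability $p_k=(\frac12+o(1))^k$, by a theorem of Tikhomirov \cite{Tikh}.
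\item The largest absolute value of an entry of the inverse of such a matrix is $k^{(1/2+o(1))k}$, by a theorem of Alon and V\~u \cite{AV}.
\end{itemize}
Our use of the first result follows a familiar method for counting threshold functions; see for instance \cite{KKS}.

\begin{proof}[Proof of Theorem \ref{thmD}(2) and (3)]
Every vertex lies in $A^{-1}\Z^n$ for some invertible $n\times n$ matrix $A$ with entries in $\{0,1\}$. By Hadamard's inequality, the group $A^{-1}\Z^n/\Z^n$ has order at most $n^{n/2}$. Hence $M(n)\le n^{n/2}$ and $R(n)\le2^{n^2}n^{n/2}$.

For the lower bounds put $k=n-1$, and let $H\subset\R^k$ be a linear hyperplane spanned by vectors in $\{0,1\}^k$. Choose a primitive integral normal vector $(w_1,\ldots,w_k)$, and put $w_n=-(w_1+\cdots+w_k)$. Let $P=\{i\in N:w_i>0\}$ and define
\[
v_H=w/w_P\in E_0\cap[-1,1]^n.
\]
The indicator vectors lying in $H\times\{0\}$, together with $\one_N$, span the orthogonal complement of $v_H$. Moreover $(v_H)_P=1$. So $v_H$ is a vertex, and its order is $w_P\ge\max_i|w_i|$.

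Let $A$ be an invertible matrix of size $k-1$ with entries in $\{0,1\}$, and let $b$ be a standard basis vector. The rows of $(A\mid b)$ span a hyperplane $H$ with normal vector $(A^{-1}b,-1)$. An integral normal vector is an integer multiple of this one. So the order of $v_H$ is at least the absolute value of each entry of $A^{-1}b$. The theorem of Alon and V\~u now gives $M(n)\ge n^{(1/2+o(1))n}$, which proves (3).

Distinct hyperplanes give distinct points $v_H$, and at most $2\cdot3^n$ points of $[-1,1]^n$ agree up to sign modulo $\Z^n$. To prove (2) it therefore suffices to find $2^{k^2-o(k^2)}$ hyperplanes $H$. Choose $k-1$ vectors in $\{0,1\}^k$ independently and uniformly, and let $X$ be the number of points of $\{0,1\}^k$ in their span. Adding one more random vector shows that $\mathbb E X\le2^kp_k$, and that the $k-1$ vectors are linearly dependent with probability at most $p_k$. Put $K=2^{k+1}p_k=2^{o(k)}$. For large $k$, Markov's inequality shows that with probability at least $\frac14$ the vectors span a hyperplane and $X\le K$. Each such hyperplane arises from at most $K^{k-1}$ choices. So the number of hyperplanes is at least
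\[
\frac{2^{k(k-1)}}{4K^{k-1}}=2^{k^2-o(k^2)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{AGSS}

\bibitem[Al]{Alexeev} V. Alexeev, \emph{The F-conjecture is false}, preprint (2026), arXiv:2612.44920.

\bibitem[AS]{AS} V. Alexeev and D. Swinarski, \emph{Nef divisors on $\overline M_{0,n}$ from GIT}, arXiv:0812.0778.

\bibitem[AV]{AV} N. Alon and V. H. V\~u, \emph{Anti-Hadamard matrices, coin weighing, threshold gates and indecomposable hypergraphs}, J. Combin. Theory Ser. A \textbf{79} (1997), 133--160.

\bibitem[AGSS]{AGSS} M. Arap, A. Gibney, J. Stankewicz and D. Swinarski, \emph{$\sL_n$ level 1 conformal blocks divisors on $\overline M_{0,n}$}, Int. Math. Res. Not. (2012), 1634--1680, arXiv:1009.4664.

\bibitem[Ch]{Choi} D. Choi, \emph{Line bundles on contractions of $\overline M_{0,n}$ via coinvariant divisors}, arXiv:2404.10860.

\bibitem[Fa]{Fakh} N. Fakhruddin, \emph{Chern classes of conformal blocks}, in Compact moduli spaces and vector bundles, Contemp. Math. \textbf{564}, Amer. Math. Soc., 2012, 145--176.

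\bibitem[Fe]{Fed} M. Fedorchuk, \emph{Cyclic covering morphisms on $\overline M_{0,n}$}, arXiv:1105.0655.

\bibitem[Gi]{Gian} N. Giansiracusa, \emph{Conformal blocks and rational normal curves}, J. Algebraic Geom. \textbf{22} (2013), 773--793.

\bibitem[GG]{GG} N. Giansiracusa and A. Gibney, \emph{The cone of type A, level one conformal blocks divisors}, Adv. Math. \textbf{231} (2012), 798--814, arXiv:1105.3139.

\bibitem[KKS]{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8} (1995), 223--240.

\bibitem[Ke]{Keel} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem[MY]{MY} H.-B. Moon and S.-B. Yoo, \emph{Birational geometry of the moduli space of rank 2 parabolic vector bundles on a rational curve}, arXiv:1409.6263.

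\bibitem[Sw]{Swin} D. Swinarski, \emph{$\sL_2$ conformal block divisors and the nef cone of $\overline M_{0,n}$}, arXiv:1107.5331.

\bibitem[Ti]{Tikh} K. Tikhomirov, \emph{Singularity of random Bernoulli matrices}, Ann. of Math. (2) \textbf{191} (2020), 593--634.

\end{thebibliography}

\end{document}
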